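# Convergence and optimal rate for the modified mean curvature flow of star-shaped hypersurfaces in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Xiao proved that the modified mean curvature flow of a radial graph in $\mathbb H^{n+1}$ converges along a sequence of times. They assumed a $C^{1,1}$ asymptotic boundary, a uniform Lipschitz bound and a uniform local ball condition. We remove all three hypotheses and prove uniform convergence of the whole flow. For Lipschitz data the convergence is exponential, and for $C^1$ boundaries we find the optimal exponent. The $C^0$ statements also hold for non-graphical weak flows. Finally, for all but countably many values of the prescribed curvature, we prove convergence for degenerate asymptotic boundaries, which may be unbounded or contain radial segments. This addresses a problem posed by Allmann, Lin and Zhu.

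## 1. Introduction

Fix $n\ge2$ and $\sigma\in(-1,1)$. Let $\mathbb H$ be the half-space model of $\mathbb H^{n+1}$ and $\Omega=\mathbb S^n_+$ the open upper hemisphere. We write points of $\mathbb H$ as $e^sz=(z,s)\in\Omega\times\mathbb R$ and put $y=z_{n+1}$. The metric is then $y^{-2}(g_{\mathbb S^n}+ds^2)$. For $X\subset\mathbb H$, let $\partial_\infty X$ be its set of limit points in $\partial_\infty\mathbb H=\mathbb R^n\cup\{\infty\}$.

On $\Omega$ we use the round metric, and we put $w=\sqrt{1+|\nabla v|^2}$. With respect to the normal $\nu$ pointing towards increasing $s$, the radial graph $\{s=v(z)\}$ has mean curvature
$$H[v]=\tfrac1n\,y^{n+1}\operatorname{div}\big(y^{-n}\nabla v/w\big).$$
The modified mean curvature flow has velocity $(H-\sigma)\nu$. For graphs $\Sigma_t=\{s=v(z,t)\}$ it reads
$$v_t=Q[v]:=yw\,(H[v]-\sigma)=\frac{y^2}{n}\Big(\delta_{ij}-\frac{v_iv_j}{w^2}\Big)v_{ij}-y\nabla y\cdot\nabla v-\sigma yw. \tag{1.1}$$
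A *solution* is a function $v\in C^\infty(\Omega\times(0,\infty))\cap C(\Omega\times[0,\infty))$ satisfying (1.1). No boundary or growth condition is imposed.

### Previous results

Guan and Spruck [GS] (see also [DS, Theorem 1.4]) proved that for $\phi\in C(\partial\Omega)$ and $|\tau|<1$ there is a unique $u_\tau\in C^\infty(\Omega)\cap C(\overline\Omega)$ with $H[u_\tau]=\tau$ and boundary values $\phi$. We write $u=u_\sigma$, and $\Sigma$ for its graph.

Unterberger [U] proved convergence of the flow for $\sigma=0$ and initial graphs at bounded distance from the hemisphere.

Lin and Xiao [LX, Theorem 1.1] treated $\phi\in C^{1,1}$ and uniformly Lipschitz initial graphs satisfying a *uniform local ball condition*. This condition forces the initial graph to meet infinity at the equilibrium angle. They obtained existence, uniqueness, boundary regularity, and convergence to $\Sigma$ along a sequence of times. They obtained convergence of the whole flow if in addition $H\ge\sigma$ initially. Their version for continuous $\phi$ keeps the hypotheses on the initial graphs. No rate is given.

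Allmann, Lin and Zhu [ALZ, Theorem 1.1] proved that a solution exists for every locally Lipschitz $v_0$ on $\Omega$. They observed that the flow of a horosphere does not converge. They posed the problem of proving convergence under a condition that is weaker than the ball condition and allows some degeneracy of the asymptotic boundary [ALZ, Remark 1.2].

Long-time existence has since been extended to warped products [OLS] and, for $\sigma=0$, to asymptotic Dirichlet problems with continuous data [FLS]. Convergence is known for closed graphs in Fuchsian manifolds [LL].

### New results

**Theorem A.** *Let $v_0\in C(\overline\Omega)$ and $\phi=v_0|_{\partial\Omega}$. There is exactly one solution $v$ with initial value $v_0$. It extends continuously to $\overline\Omega\times[0,\infty)$ with boundary values $\phi$. As $t\to\infty$, $v(\cdot,t)\to u$ uniformly on $\overline\Omega$ and in $C^\infty_{\rm loc}(\Omega)$.*

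Put $\operatorname{err}(t)=\sup_\Omega|v(\cdot,t)-u|/y$. This quantity bounds the *hyperbolic* Hausdorff distance between $\Sigma_t$ and $\Sigma$.

**Theorem B.** *In Theorem A, suppose that $\phi$ is $L$-Lipschitz. There are constants $\lambda_0>0$ and $C_k$, depending only on $n,\sigma,L$ (and $k$), such that the following hold.*

*(a) Suppose $\operatorname{err}(0)\le R<\infty$. Such an $R$ exists whenever $v_0$ is Lipschitz. With $t_R=2R/(1-|\sigma|)$,*
$$|\nabla^k(v-u)|\le C_k\,y^{1-k}e^{-\lambda_0(t-t_R)}\qquad(k\ge0,\ t\ge t_R+4).$$

*(b) In general, let $\omega(\rho)=\sup_{\{y\le\rho\}}|v_0-u|$. Then, with $C=C(n,\sigma,L,\omega(1))$,*
$$\|v(\cdot,t)-u\|_\infty\le\omega\big(e^{-(1-|\sigma|)t/8}\big)+Ce^{-\lambda_0t/2}.$$

*(c) Suppose $\phi\in C^1$ and $\operatorname{err}(0)<\infty$. Let $J=\frac1n(\Delta_\Sigma+|\mathrm{II}|^2-n)$ be the Jacobi operator of $\Sigma$, let $\lambda_1$ be the bottom of the $L^2$ spectrum of $-J$, and put*
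$$\lambda_*=\min\{1-\sigma^2,\lambda_1\}.$$
*Then $\lambda_*>0$ and $\limsup_{t\to\infty}t^{-1}\log\operatorname{err}(t)\le-\lambda_*$. If $v_0\ge u+cy$ for some $c>0$, then $t^{-1}\log\operatorname{err}(t)\to-\lambda_*$.*

In particular, under the hypotheses of [LX, Theorem 1.1] the whole flow converges exponentially in the Lipschitz norm on $\overline\Omega$.

We prove the uniform convergence in Theorem A, the case $k=0$ of B(a), and the upper bound in B(c) for all *weak flows spanning $\phi$*, as defined in §2. These need not be graphical or smooth.

Now let $v_0\in C(\Omega)$ be arbitrary, and put
$$D=\partial_\infty\mathbb H\setminus\partial_\infty\{s\ge v_0\},\qquad D'=\partial_\infty\mathbb H\setminus\partial_\infty\{s\le v_0\}.$$
These sets are open and disjoint, and the complement of their union is $\Gamma:=\partial_\infty\Sigma_0$. Call $q\in\Gamma\cap\mathbb R^n$ a *$C^1$ point* if near $q$ the set $\Gamma$ is a $C^1$ hypersurface with $D$ on one side and $D'$ on the other. Our hypothesis is:

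**(R)** *Every nontrivial radial segment contained in $\Gamma\setminus\{0,\infty\}$ contains a $C^1$ point.*

It holds vacuously if $v_0$ extends continuously to a map $\overline\Omega\to[-\infty,+\infty]$. It also allows jumps in the boundary values.

**Theorem C.** *Assume (R). There are an at most countable set $\mathcal N\subset(-1,1)$ and closed sets $E_\sigma\subset\mathbb H$, determined by $(D,D')$, such that the following hold for $\sigma\notin\mathcal N$ and every solution with initial value $v_0$.*

*(a) Each compact subset of the interior of $E_\sigma$ eventually lies below $\Sigma_t$, and each compact subset of $\mathbb H\setminus E_\sigma$ eventually lies above $\Sigma_t$. Moreover $\Sigma_t\to\partial E_\sigma$ in the local Hausdorff sense. The limit is smooth with $H=\sigma$ outside a closed set of dimension at most $n-7$, which is empty if $n\le6$.*

*(b) Away from $0$ and $\infty$, the asymptotic boundary of $\partial E_\sigma$ is $\Gamma$. The limit is empty if and only if $\Gamma$ is a single point, as it is for a horosphere.*

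*(c) If $v_0$ is bounded below or above, then $\partial E_\sigma$ is a smooth, properly embedded radial graph over an open subset of $\Omega$, and the convergence is locally smooth.*

*(d) If $v_0$ is bounded and every point of $\Gamma$ is a $C^1$ point, then $\mathcal N=\emptyset$.*

Section 7 shows that convergence in Theorem A can be arbitrarily slow, and that neither (R) nor $\mathcal N$ can be omitted from Theorem C. We do not know whether $\mathcal N$ is always empty in case (c).

### Method

Equidistant barriers are used in [GS, LX], and Lemma 2.3 follows Korevaar's method [K], as does [LX, §9]. Coskunuzer [C] showed that the graphs of the $u_\tau$ foliate $\mathbb H$ when $\phi\in C^{1,1}$.

There are two main new steps. The first is a Lipschitz estimate for this family that is uniform up to infinity (Proposition 4.2). It lets us use $u_{\tau(t)}$ as a barrier. The second is a comparison principle that needs no information at $0$ and $\infty$ (Lemma 6.2).

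## 2. Barriers and interior estimates

### Weak flows

We use the standard viscosity notion of a weak flow; compare [BSS]. Let $\bar\nabla$ be the hyperbolic connection.

A closed set $K\subset\mathbb H\times[0,\infty)$, with time slices $K_t$, is a *$\sigma$-subflow* if it has the following property. Whenever $\psi$ is smooth near $(p,t_1)\in K$, $t_1>0$, and $\psi|_{K\cap\{t\le t_1\}}$ has a local maximum at $(p,t_1)$, there is a unit vector $\nu$ at $p$ with $\bar\nabla\psi=|\bar\nabla\psi|\nu$ and
$$\psi_t\ge\tfrac1n\operatorname{tr}_{\nu^\perp}\bar\nabla^2\psi+\sigma|\bar\nabla\psi|. \tag{2.1}$$
For $\psi=s-b(z,t)$, inequality (2.1) says that $b_t\le Q[b]$.

Along a smooth flow with velocity $(H-\sigma)\nu$, put $\Box=\frac d{dt}-\frac1n\Delta_{\Sigma_t}$. Then
$$\Box\psi=\psi_t-\tfrac1n\operatorname{tr}_{\nu^\perp}\bar\nabla^2\psi-\sigma\,\partial_\nu\psi. \tag{2.2}$$
Hence a region whose boundary moves smoothly in this way, with outer normal $\nu$, is a $\sigma$-subflow.

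A *weak flow* consists of a $\sigma$-subflow $K$ and a $(-\sigma)$-subflow $K'$ with $K_t\cup K'_t=\mathbb H$. Its front is $K_t\cap K'_t$. Every solution gives a weak flow, with $K=\{s\le v\}$ and $K'=\{s\ge v\}$.

A weak flow *spans $\phi$* if $\partial_\infty K_0=\partial_\infty\{s\le u\}$ and $\partial_\infty K'_0=\partial_\infty\{s\ge u\}$. For such a flow, $\operatorname{err}(t)$ is the infimum of all $\epsilon\ge0$ with
$$K_t\subset\{s\le u+\epsilon y\},\qquad K'_t\subset\{s\ge u-\epsilon y\}.$$
Uniform convergence is defined in the same way, with $\epsilon$ in place of $\epsilon y$.

The isometry $s\mapsto-s$ exchanges the roles of $(K,\sigma)$ and $(K',-\sigma)$. So every upper bound below has a *mirror* lower bound.

### Barriers

A *ball* $B\subset\partial_\infty\mathbb H$ is always closed and round, and it may contain $\infty$. Let $d_B$ be the signed distance from the totally geodesic hyperplane spanning $\partial B$, positive on the side of $B$. Then $\bar\Delta d_B=n\tanh d_B$, and $\partial_\infty\{d_B\ge a\}=B$ for every $a$.

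For $x\in\mathbb R^n$, the function $\log|p-x|$ is $1$-Lipschitz on $\mathbb H$. So if $B$ has Euclidean centre $x$ and radius $r\ge|p-x|$, then
$$d_B(p)\ge\log(r/|p-x|). \tag{2.3}$$
We write $\alpha_\tau=\operatorname{artanh}\tau$.

**Lemma 2.1.** *Let $K$ be a $\sigma$-subflow and $B$ a ball disjoint from $\partial_\infty K_0$. If $a'=-\tanh a-\sigma$ and $d_B\le a(0)$ on $K_0$, then $d_B\le a(t)$ on $K_t$. Consequently:*

*(i) $\partial_\infty\big(\bigcup_tK_t\big)=\partial_\infty K_0$;*

*(ii) if $K_t$ is independent of $t$, then $d_B\le-\alpha_\sigma$ on it.*

*Proof.* Let $q\in K_T$ and $r=\operatorname{dist}(\cdot,q)$. The function $\psi=-e^{2t}\cosh r$ attains its maximum on $K\cap\{t\le T\}$. At a positive time, (2.1) would give $-2\cosh r\ge-\cosh r+\sigma\sinh r$, which is false. So the maximum occurs at $t=0$, and $\cosh\operatorname{dist}(q,K_0)\le e^{2T}$. It follows that $K\cap\{t\le T,\ d_B\ge c\}$ is compact for all $T$ and $c$.

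If the first assertion fails, then for some $T,\epsilon>0$ the function $d_B-a(t)-\epsilon t$ has a positive maximum on $K\cap\{t\le T\}$, at a positive time. There (2.1) gives
$$-a'-\epsilon\ge\tanh d_B+\sigma>-a',$$
a contradiction.

Finally, $d_B$ is bounded above on $K_0$, and $a(t)\to-\alpha_\sigma$. This gives (ii). It also gives (i), because $d_B\to+\infty$ at interior points of $B$. ∎

Call $b$ a *supersolution* if for each $(z_1,t_1)\in\Omega\times(0,\infty)$ there is a smooth $\tilde b$ near that point such that $\tilde b\ge b$ for $t\le t_1$, while $\tilde b=b$ and $\tilde b_t\ge Q[\tilde b]$ at $(z_1,t_1)$.

**Lemma 2.2.** *Let $b\in C(\overline\Omega\times[0,\infty))$ be a supersolution with time-independent boundary values, and let $K$ be a $\sigma$-subflow. If $s\le b$ on $K_0$, then $s\le b$ on $K$.*

*Proof.* Otherwise $s-b-\epsilon t$ has a positive supremum on $K\cap\{t\le T\}$ for some $T,\epsilon>0$. By Lemma 2.1(i) this supremum is attained, necessarily at a positive time. Testing there with $s-\tilde b-\epsilon t$ gives $\tilde b_t+\epsilon\le Q[\tilde b]$, a contradiction. ∎

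### Interior estimates

We need a gradient estimate that is one-sided and uniform up to infinity. For $P\in\Omega$ put $\ell=y(P)$, and let $\mathcal B(P)$ be the closed spherical ball of radius $\ell/2$ about $P$. On this ball, $\ell/2\le y\le3\ell/2$.

**Lemma 2.3.** *Let $v$ solve (1.1) smoothly on $\mathcal C=\mathcal B(P)\times[t_0-T,t_0]$.*

*(i) If $v\ge v(P,t_0)-m\ell$ on $\mathcal C$, then $w(P,t_0)\le C(n,m,T)$.*

*(ii) If $w\le m$ on $\mathcal C$, then $|\nabla^kv|(P,t_0)\le C(n,m,T,k)\,\ell^{1-k}$ for $k\ge1$.*

*Proof.* (i) Normalize so that $m\ge1$, $t_0=T$ and $v(P,T)=m\ell$. Then $v\ge0$. Put
$$\psi=\frac tT\Big(1-\frac{4\operatorname{dist}_{\mathbb S^n}(z,P)^2}{\ell^2}\Big)-\frac{s}{2m\ell}.$$
On the graph, $\psi\le1$ everywhere, $\psi\le0$ on the parabolic boundary, and $\psi=1/2$ at $(P,T)$. The quantities $|\psi_t|$, $|\bar\nabla\psi|$ and $|\bar\nabla^2\psi|$ are bounded by a constant $C=C(n,T)$. By (2.2), so is $|\Box\psi|$.

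Since $\partial_s$ is a Killing field, $\Theta=\langle\partial_s,\nu\rangle=1/(yw)$ solves the linearized equation
$$\Box\Theta=\tfrac1n(|\mathrm{II}|^2-n)\Theta\ge-\Theta.$$
Let $\eta=e^{\beta\psi}-1$. At a maximum point of $\eta/\Theta$ we have $\eta>0$, and
$$0\le\Theta\,\Box(\eta/\Theta)\le\Box\eta+\eta\le e^{\beta\psi}\Big(C\beta+1-\frac{\beta^2}n|\nabla^{\Sigma_t}\psi|^2\Big).$$

The unit vector $X=y\partial_s$ satisfies $|X\psi|\ge1/(4m)$ and $\langle X,\nu\rangle=1/w$. Hence $|\nabla^{\Sigma_t}\psi|\ge1/(4m)-C/w$. For $\beta=\beta(n,m,T)$ large, this forces $w\le8mC$ at the maximum point. Therefore $(e^{\beta/2}-1)\,w(P,T)\le12mCe^\beta$.

(ii) Dilate normal coordinates at $P$ by $1/\ell$. The function $(v-v(P,t_0))/\ell$ then has bounded gradient. It solves a uniformly parabolic quasilinear equation whose coefficients are smooth, uniformly in $P$. The interior Hölder gradient estimate and the Schauder estimates [L] give the claim. ∎

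### Blow-up at a $C^1$ point

Given $D$ and $D'$, define
$$\delta=\sup_{B\subset D}d_B,\qquad\delta'=\sup_{B\subset D'}d_B,$$
with $\sup\emptyset=-\infty$. When finite, these functions are $1$-Lipschitz. They tend to $+\infty$ at points of $D$ and $D'$ respectively.

**Lemma 2.4.** *Let $p_j\in\mathbb H$ converge to a $C^1$ point, with $\delta(p_j)$ and $\delta'(p_j)$ bounded above. Let $g_j$ be the composition of a horizontal translation and a dilation that takes $p_j$ to $o=(0,\dots,0,1)$. Along a subsequence, there is a signed distance function $d$ from a totally geodesic hyperplane such that, for all $p\in\mathbb H$,*
$$\liminf\delta(g_j^{-1}p)\ge d(p),\qquad\liminf\delta'(g_j^{-1}p)\ge-d(p).$$

*Proof.* Write $p_j=(x_j,h_j)\in\mathbb R^n\times(0,\infty)$. By (2.3), $\operatorname{dist}(x_j,\Gamma)/h_j$ is bounded. So $g_j\Gamma$ subconverges to a hyperplane of $\mathbb R^n$. Each ball in one of the two open half-spaces lies in $g_jD$ for large $j$, and each ball in the other lies in $g_jD'$ for large $j$. Let such balls exhaust the half-spaces. ∎

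## 3. Proof of Theorem A

In §§3–5, $D$ and $D'$ are the inside and the outside of $\Gamma=\{e^{\phi(\xi)}\xi:\xi\in\partial\Omega\}$. Lemma 2.1(ii) gives
$$\delta'\le-\alpha_\tau\ \text{ on }\{s\le u_\tau\},\qquad\delta\le\alpha_\tau\ \text{ on }\{s\ge u_\tau\}. \tag{3.1}$$

By the maximum principle, $u_\tau$ is nonincreasing in $\tau$. By Lemma 2.3, its monotone limits as $\tau\to\tau_1$ are smooth solutions of $H=\tau_1$. They have boundary values $\phi$, so they equal $u_{\tau_1}$. By Dini's theorem, $\tau\mapsto u_\tau$ is continuous into $C(\overline\Omega)$.

**Boundary values and uniqueness.** Let $v$ be any solution with $v_0\in C(\overline\Omega)$. Suppose $z_j\to\xi\in\partial\Omega$ and $v(z_j,t_j)\ge\phi(\xi)+\epsilon$. Then the points $(z_j,\phi(\xi)+\epsilon)\in K_{t_j}$ converge to a point of $D'$, contrary to Lemma 2.1(i). With the mirror statement, this shows that $v$ attains the boundary values $\phi$, uniformly in $t$.

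For any two solutions with initial values in $C(\overline\Omega)$, Lemma 2.2 now gives
$$\|v-\tilde v\|_\infty\le\|v_0-\tilde v_0\|_\infty. \tag{3.2}$$

**Existence.** Approximate $v_0$ uniformly by smooth functions on $\overline\Omega$. The corresponding solutions exist by [ALZ, Theorem 1.1], and they converge uniformly by (3.2). By Lemma 2.3 the limit is a solution.

**Convergence.** Let $(K,K')$ be any weak flow spanning $\phi$. Fix $\tau<\sigma$ and $\epsilon>0$. By Lemma 2.1(i), the part of $\bigcup_tK_t$ in $\{s\ge u_\tau+\epsilon\}$ is relatively compact in $\mathbb H$. So there are $\rho,M>0$ such that $y\ge\rho$ and $s\le u_\tau+M$ on it.

For $T>M/(\rho(\sigma-\tau))$, put
$$b=u_\tau+\epsilon+M(1-t/T).$$
If $s-b$ were positive somewhere on $K\cap\{t\le T\}$, it would have a maximum at a point with $t>0$ and $y\ge\rho$. At that point
$$-M/T=b_t\le Q[b]=yw(\tau-\sigma)\le-\rho(\sigma-\tau),$$
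contrary to the choice of $T$. Thus $K_T\subset\{s\le u_\tau+\epsilon\}$ for all large $T$.

Let $\tau\uparrow\sigma$ and $\epsilon\downarrow0$, and use the mirror argument. This proves uniform convergence. For graphs, Lemma 2.3 upgrades it to convergence in $C^\infty_{\rm loc}$. ∎

## 4. Exponential convergence

Let $\Phi$ be an $L$-Lipschitz extension of $\phi$ to $\overline\Omega$.

**Lemma 4.1.** *For every $a\ge0$ there is $A=A(a,L)$ such that $\delta'>a$ on $\{s\ge\Phi+Ay\}$ and $\delta>a$ on $\{s\le\Phi-Ay\}$.*

*Proof.* By symmetry it suffices to prove the first statement. After a dilation, the point is $p=(z,0)$, and $\Phi(z)\le-Ay$.

If $Ay\ge\pi L+a+2$, then $\max\phi\le-a-2$. The ball $B=\{|x|\ge e^{-a-1}\}\cup\{\infty\}$ lies in $D'$, and $d_B(p)\ge a+1$.

Otherwise, for $A$ large we have $r:=2e^{a+1}y\le1/2$. Let $\xi\in\partial\Omega$ be nearest to $z$, so that its distance from $z$ is at most $2y$. Let $B$ have centre $\xi$ and radius $r$. The function $\log|x|-\phi(x/|x|)$ is $2(1+L)$-Lipschitz on $B$, and it is at least $(A-2L)y$ at $\xi$. Hence $B\subset D'$ if $A>2L+4(1+L)e^{a+1}$. By (2.3), $d_B(p)\ge a+1$. ∎

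Combining (3.1) with Lemma 4.1, and then using Lemma 2.3, we obtain for $|\tau|\le\tau_0<1$
$$|u_\tau-\Phi|\le Cy,\qquad|\nabla^ku_\tau|\le C_ky^{1-k}\quad(k\ge1). \tag{4.1}$$
The constants depend only on $n,L,\tau_0,k$. In particular, $\operatorname{err}(0)<\infty$ if $v_0$ is Lipschitz.

**Proposition 4.2.** *There is $\Lambda=\Lambda(n,L,\tau_0)$ such that*
$$0\le u_\tau-u_{\tau'}\le\Lambda(\tau'-\tau)\,y\qquad(-\tau_0\le\tau<\tau'\le\tau_0).$$

*Proof.* All constants below depend only on $n,L,\tau_0$. The number $S=\sup(u_\tau-u_{\tau'})/y$ is positive, and it is finite by (4.1). Put
$$f=(u_\tau-u_{\tau'})/S,\qquad\epsilon=n(\tau'-\tau)/S.$$
We must bound $\epsilon$ from below, so we may assume $\epsilon\le1$. Subtracting the two equations gives
$$-\operatorname{div}(y^{-n}\mathsf a\nabla f)=\epsilon y^{-n-1},\qquad0\le f\le y. \tag{4.2}$$
Here $\mathsf a$ is an average of Hessians of $\xi\mapsto\sqrt{1+|\xi|^2}$. It is symmetric, and (4.1) gives $\mu I\le\mathsf a\le I$ for a constant $\mu>0$.

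Choose $P$ with $f(P)\ge3\ell/4$, where $\ell=y(P)$. Apply the De Giorgi–Nash estimate to $f/\ell$ on the rescaled ball $\mathcal B(P)$. It shows that $f\ge\ell/2$ on a ball of radius $c\ell$ about $P$. Put $g=(f-\ell/4)_+$. This function is supported in the compact set $\{y\ge\ell/4\}$, it satisfies $g\le y$, and
$$\int_{\mathcal B(P)}y^{-n-2}g^2\ge c>0. \tag{4.3}$$

On the hemisphere, $-\operatorname{div}(y^{-n-1}\nabla y)=(n+1-y^2)y^{-n-2}\ge2y^{-n-2}$. Multiply by $h^2$, integrate by parts, and use the Cauchy–Schwarz inequality. This gives the Hardy inequality
$$\int y^{-n-2}h^2\le\int y^{-n}|\nabla h|^2$$
for Lipschitz functions $h$ with compact support in $\Omega$.

For a Lipschitz function $\chi$, test (4.2) with $g\chi^2$. We have
$$\mathsf a\nabla f\cdot\nabla(g\chi^2)=\mathsf a\nabla(g\chi)\cdot\nabla(g\chi)-g^2\,\mathsf a\nabla\chi\cdot\nabla\chi.$$
Together with the Hardy inequality for $g\chi$, this yields
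$$\mu\int y^{-n-2}g^2\chi^2\le\int y^{-n}g^2|\nabla\chi|^2+\epsilon(4/\ell)^n\int\chi^2. \tag{4.4}$$

Let $r=1+\operatorname{dist}_{\mathbb S^n}(\cdot,P)/\ell$, so that $y\le\ell r$. With $\gamma=\sqrt{\mu/2}$ and $N\ge2$, take
$$\chi=r^{-\gamma}\ \text{ for }r\le N,\qquad\chi=N^{n-\gamma}r^{-n}\ \text{ for }r\ge N.$$
Outside the set $G=\{r>N,\ ny>\gamma\ell r\}$ we have $y|\nabla\chi|\le\gamma\chi$. That part of the first integral on the right of (4.4) is therefore absorbed by half of the left side.

On $G$ we use $g\le y$, $y|\nabla\chi|\le n\chi$ and $y\ge\gamma\ell r/n$. These give
$$\int_Gy^{-n}g^2|\nabla\chi|^2\le C\int_{\{r>N\}}(\ell r)^{-n}\chi^2\le CN^{2n-2\gamma}\int_N^\infty r^{-2n-1}\,dr\le CN^{-2\gamma}.$$
Also $\int\chi^2\le C\ell^nN^n$, and $\chi\ge1/2$ on $\mathcal B(P)$. So (4.3) and (4.4) imply
$$c\le CN^{-2\gamma}+C\epsilon N^n.$$
Fix $N$ so large that the first term on the right is at most $c/2$. The lower bound for $\epsilon$ follows. ∎

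**Proposition 4.3.** *There is $\Lambda=\Lambda(n,\sigma,L)$ with the following property. If $K$ is a $\sigma$-subflow and $K_0$ lies within hyperbolic distance $R$ of $\{s\le u\}$, then*
$$K_t\subset\{s\le u+2\Lambda e^{-(t-t_R)/\Lambda}y\}\qquad(t\ge t_R).$$

*Proof.* Let $\tanh a_0=(1+|\sigma|)/2$. By (3.1), $\delta'\le R+a_0$ on $K_0$. The solution of the ODE in Lemma 2.1 satisfies $a'\le-(1-|\sigma|)/2$ while $a\ge a_0$. Hence $\delta'\le a_0$ on $K_{t_R}$. By Lemma 4.1,
$$K_{t_R}\subset\{s\le\Phi+Ay\},\qquad A=A(a_0,L).$$

Choose $\tau_0\in(|\sigma|,1)$ with $\alpha_{\tau_0}\ge2A$. We have $\delta>0$ at $(z,\Phi-Ay)$, and so $\delta>-2A\ge\alpha_{-\tau_0}$ at $(z,\Phi+Ay)$. By (3.1), $\Phi+Ay<u_{-\tau_0}$. Thus $K_{t_R}\subset\{s\le u_{-\tau_0}\}$.

Take $\Lambda$ from Proposition 4.2, and put
$$\tau(t)=\sigma-(\sigma+\tau_0)e^{-t/\Lambda},\qquad b(\cdot,t)=u_{\tau(t)}.$$
We claim that $b$ is a supersolution. Given $t_1>0$, let
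$$\tilde b=u_{\tau(t_1)}+\Lambda\big(\tau(t_1)-\tau(t)\big)y.$$
By Proposition 4.2, $\tilde b\ge b$ for $t\le t_1$. At $t=t_1$ we have $\tilde b=b$ and
$$\tilde b_t=-(\sigma-\tau)y\ge-(\sigma-\tau)yw=Q[\tilde b].$$
This proves the claim. Lemma 2.2 gives $K_{t_R+t}\subset\{s\le u_{\tau(t)}\}$, and a second use of Proposition 4.2 finishes the proof. ∎

**Proof of Theorem B(a).** Put $\lambda_0=1/\Lambda$. The radial segment from $(z,u)$ to $(z,u+Ry)$ has length $R$. So Proposition 4.3 and its mirror give the case $k=0$ for $t\ge t_R$, also for weak flows.

For graphs, this bound, (4.1) and Lemma 2.3 give $w\le C$ for $t\ge t_R+2$. They then give $|\nabla^kv|\le C_ky^{1-k}$ for $k\ge1$ and $t\ge t_R+3$.

Let $t\ge t_R+4$. On the rescaled cylinder $\mathcal B(P)\times[t-1,t]$, the difference $v-u$ solves a homogeneous linear equation that is uniformly parabolic with uniformly smooth coefficients. Schauder estimates give the result for all $k$. ∎

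**Proof of Theorem B(b).** Let $M=\omega(1)$. The distance between $(z,s)$ and $(z,s+M)$ is
$$2\operatorname{arsinh}\big(\sinh(M/2)/y\big)\le M+2\log(1/y).$$
So for $0<\rho\le1$, the set $K_0$ lies within distance $R=M+2\log(1/\rho)$ of $\{s\le u+\omega(\rho)\}$.

Given $t$, take $\rho=e^{-(1-|\sigma|)t/8}$. Then $t_R=t/2+2M/(1-|\sigma|)$. If $t\ge t_R$, apply Proposition 4.3 with boundary data $\phi+\omega(\rho)$, and apply its mirror with $\phi-\omega(\rho)$. If $t<t_R$, then $t<4M/(1-|\sigma|)$, and (3.2) suffices. ∎

## 5. The optimal exponent

We prove Theorem B(c). By (4.1), $\Sigma$ is complete and has bounded geometry, and $\mathrm{II}$ is bounded together with all its derivatives. Write $J=\frac1n\Delta_\Sigma+V$. Since $J\Theta=0$ and $\Theta>0$, we have $\lambda_1\ge0$.

**Behaviour at infinity.** We claim that at infinity on $\Sigma$,
$$V\to-(1-\sigma^2),\qquad\delta\to\alpha_\sigma. \tag{5.1}$$
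A divergent sequence $p_j\in\Sigma$ subconverges to a $C^1$ point. By (3.1), $\delta\le\alpha_\sigma$ and $\delta'\le-\alpha_\sigma$ on $\Sigma$, so Lemma 2.4 applies. The images under $g_j$ of intrinsic balls of a fixed small radius about $p_j$ subconverge smoothly. By that lemma, the limit lies in $\{d=\alpha_\sigma\}$, on which $|\mathrm{II}|^2=n\sigma^2$. Moreover $\liminf\delta(p_j)\ge d(o)=\alpha_\sigma$. This proves (5.1).

**Linearization.** In the rest of this section, $w$ is computed from $u$. By (1.1), $Q[v]/y$ is a smooth function of $\nabla y$, $\nabla v$ and $y\nabla^2v$. The radial variation $ywF$ has normal component $F$. So if $F$ is bounded in $C^2(\Sigma)$, then (4.1) and Taylor's formula give, uniformly,
$$Q[u+\epsilon ywF]=\epsilon yw\,\big(JF+O(\epsilon)\big).$$
For $\lambda\ge0$, the function $b=u+\epsilon e^{-\lambda t}ywF$ therefore satisfies
$$b_t-Q[b]=-\epsilon e^{-\lambda t}yw\,\big((J+\lambda)F+O(\epsilon)\big). \tag{5.2}$$

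**Lower bounds.** Suppose $v_0\ge u+cy$. Then $v\ge u$ for all time.

Let $\lambda>\lambda_1$. Choose a smooth bounded domain $G\subset\Sigma$ on which $-J$ has first Dirichlet eigenvalue $\lambda_G<\lambda$, with eigenfunction $\varphi>0$. Put $F=\varphi+\eta\varphi^2$. For small $\eta>0$, Hopf's lemma gives
$$(J+\lambda)F\ge(\lambda-\lambda_G)\varphi+\eta\big(\tfrac2n|\nabla^\Sigma\varphi|^2-C\varphi^2\big)>0\quad\text{on }\overline G.$$
For small $\epsilon$, (5.2) shows that $b$ is a subsolution over $G$, and $b\le v$ on the parabolic boundary. Thus $\operatorname{err}(t)\ge c_\lambda e^{-\lambda t}$ with $c_\lambda>0$.

Next, the function $(s-u)/y$ has bounded hyperbolic gradient where it lies in $[0,c]$. So $K'_0$ has distance at least some $c'>0$ from $\{s\le u\}$. By (3.1), the latter set contains $\{d_B>\alpha_\sigma\}$ for every $B\subset D$. Hence $\delta\le\alpha_\sigma-c'$ on $K'_0$.

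Lemma 2.1 now gives $\delta\le a(t)$ on $K'_t$, where $a'=\sigma-\tanh a$ and $a(0)=\alpha_\sigma-c'$. Every point of $\Sigma$ is within distance $\operatorname{err}(t)$ of $K'_t$. So (5.1) implies
$$\operatorname{err}(t)\ge\alpha_\sigma-a(t)=e^{-(1-\sigma^2+o(1))t}.$$

Together the two bounds give $\liminf t^{-1}\log\operatorname{err}(t)\ge-\lambda_*$. Applying this and part (a) to $v_0=u+y$ shows that $\lambda_*\ge\lambda_0>0$.

**Upper bound.** Let $0<\lambda<\lambda_*$. By (5.1), there is $c_0\ge1$ such that $1+c_0(V+\lambda)\le0$ outside a compact set. Choose $h\in C_c^\infty(\Sigma)$ with $h\ge0$ and $h\ge1+c_0(V+\lambda)$.

Since $\lambda<\lambda_1$, the function $F_1=(-J-\lambda)^{-1}h$ exists in $H^1(\Sigma)$. Testing its equation with its negative part shows that $F_1\ge0$. Local elliptic estimates show that $F_1$ is bounded in $C^2(\Sigma)$. The function $F=c_0+F_1\ge1$ satisfies $(J+\lambda)F\le-1$. By (5.2), $b$ is a supersolution for small $\epsilon$.

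By part (a), $\operatorname{err}(t_1)\le\epsilon$ for some $t_1$. Lemma 2.2, applied from time $t_1$, and the mirror argument give $\operatorname{err}(t)\le Ce^{-\lambda t}$ for $t\ge t_1$. This step applies equally to weak flows. ∎

## 6. Degenerate asymptotic boundaries

Throughout this section, $v_0\in C(\Omega)$ satisfies (R). We use two known tools.

**The Dirichlet problem.** Let $\Omega_\rho=\{y>\rho\}$. The radial cone over $\partial\Omega_\rho$ is a tube of some radius $r$ about a geodesic. Its mean curvature is $((n-1)\coth r+\tanh r)/n\ge1$. By [DS, Theorem 1.2], the equation $H=\tau$ therefore has a unique solution in $C^\infty(\Omega_\rho)\cap C(\overline{\Omega_\rho})$ for any $|\tau|<1$ and any continuous boundary values.

**Compactness and regularity.** Extend the Euclidean unit normal $N$ of such a graph so that it is invariant under dilations. Since $H=x_{n+1}H_{\rm Eucl}+N_{n+1}$, we have $|\operatorname{div}_{\rm Eucl}N|\le2n/x_{n+1}$. By the divergence theorem, the subgraph is locally a Euclidean $(\Lambda,r_0)$-perimeter minimizer, with locally uniform constants. We use the following standard facts about such sets [M, Chapters 21, 26, 28].

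- Any sequence $E_j$ of them subconverges in $L^1_{\rm loc}$ to a set $E$ of the same kind. We always take the representative that is the closure of its interior and whose boundary is the support of the perimeter measure.
- Each compact subset of the interior of $E$, or of its complement, lies for large $j$ in the interior of $E_j$, or in its complement, respectively.
- Outside a closed set of dimension at most $n-7$, the boundary $\partial E$ is a $C^{1,\gamma}$ hypersurface, and $\partial E_j\to\partial E$ there in $C^{1,\gamma}$, for some $\gamma>0$. If the $\partial E_j$ have $H=\tau$, then Schauder estimates make this convergence smooth, and the limit has $H=\tau$.

A *$\tau$-sequence* is a sequence of solutions $f_j$ of $H=\tau$ on $\Omega_{\rho_j}$, with $\rho_j\to0$, that has the following two properties.

- For each ball $B\subset D'$, we have $d_B\le-\alpha_\tau$ on $\{s\le f_j\}$ for all large $j$.
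- For each ball $B\subset D$, we have $d_B\le\alpha_\tau$ on $\{s\ge f_j\}$ for all large $j$.

Let $\mathcal E_\tau$ be the set of $L^1_{\rm loc}$ limits of subgraphs of $\tau$-sequences. It depends only on $D$, $D'$ and $\tau$. Each $E\in\mathcal E_\tau$ satisfies
$$\{\delta>\alpha_\tau\}\subset E\subset\{\delta'\le-\alpha_\tau\}. \tag{6.1}$$

**Lemma 6.1.** *Let $\rho_j\to0$, and let $f_j$ solve $H=\tau$ on $\Omega_{\rho_j}$ with boundary values $v_0$. Then $(f_j)$ is a $\tau$-sequence. The same holds for the boundary values $\max_{0\le t\le t_j}v(\cdot,t)$, where $v$ is any solution with initial value $v_0$ and the $t_j$ are arbitrary.*

*Proof.* Let $B\subset D'$. The part of $\{s\le f_j\}$ over $\partial\Omega_{\rho_j}$ lies in $K_0$ in the first case, and in $\bigcup_tK_t$ in the second. By Lemma 2.1(i), these sets meet $\{d_B\ge-\alpha_\tau\}$ in a relatively compact set. So for large $j$ we have $d_B<-\alpha_\tau$ on that part.

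Since $0\notin B$, the set $\{s\le f_j\}\cap\{d_B\ge-\alpha_\tau\}$ is compact. At a maximum of $d_B$ on it, (2.1) gives $\tanh d_B+\tau\le0$. This proves the first property. The second follows by the mirror argument, because $f_j\ge v_0$ on $\partial\Omega_{\rho_j}$. ∎

In particular, $\mathcal E_\tau\neq\emptyset$.

**Lemma 6.2.** *If $\tau_1>\tau_2$ and $E_i\in\mathcal E_{\tau_i}$, then $E_1\subset E_2$.*

*Proof.* Let $f_j$ and $\tilde f_j$ be sequences defining $E_1$ and $E_2$. Fix $c>0$. The sets $U_j=\{\tilde f_j+c<s<f_j\}$ converge in $L^1_{\rm loc}$ to $U=E_1\setminus(E_2+c)$, where $+c$ denotes translation in $s$. It suffices to show that $U$ has measure zero for every $c$. Integrals and divergences in this proof are hyperbolic.

*Step 1: a flux inequality.* Extend the upward unit normals $\nu_j$ and $\tilde\nu_j$ of the two graphs invariantly in $s$, and put $X=\tilde\nu_j-\nu_j$. Then $|X|\le2$ and $\operatorname{div}X=n(\tau_1-\tau_2)$. On both the top and the bottom of $U_j$, the outward normal component of $X$ is $\langle\nu_j,\tilde\nu_j\rangle-1\le0$.

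Apply the divergence theorem to $\chi X$ on $U_j$ and let $j\to\infty$. This gives
$$n(\tau_1-\tau_2)\int_U\chi\le2\int_U|\bar\nabla\chi|\qquad\text{for }0\le\chi\in C^1_c(\mathbb H). \tag{6.2}$$

*Step 2: $U$ is bounded in each slab $\{|s|\le S\}$.* Let
$$Z=\{\delta\le\alpha_{\tau_2}\}\cap\{\delta'\le-\alpha_{\tau_1}\},\qquad Z_c=\{(z,s):\{z\}\times[s-c,s]\subset Z\}.$$
Almost every point of $U$ lies in infinitely many $U_j$. By the definition of a $\tau$-sequence, such a point lies in $Z_c$.

We claim that $Z_c\cap\{|s|\le S\}$ is compact. If not, then $\partial_\infty Z$ contains a nontrivial radial segment in $\mathbb R^n\setminus\{0\}$. Since $\partial_\infty Z$ misses $D\cup D'$, this segment lies in $\Gamma$. By (R) it contains a $C^1$ point. Apply Lemma 2.4 to points of $Z$ converging to that point. It gives $\alpha_{\tau_2}\ge d(o)\ge\alpha_{\tau_1}$, a contradiction.

*Step 3: removing $0$ and $\infty$.* By Step 2, (6.2) holds for $\chi=\zeta(s)^{n+1}$ with $0\le\zeta\in C^1_c(\mathbb R)$. We have $|\bar\nabla s|=y$, and the volume element is $y^{-n-1}dz\,ds$. So Hölder's inequality gives
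$$\int_U\zeta^{n+1}\le C\int_{\mathbb H}|\bar\nabla\zeta|^{n+1}=C|\Omega|\int_{\mathbb R}|\zeta'|^{n+1}ds,$$
with $C$ independent of $\zeta$. Take $\zeta(s)=\zeta_0(s/S)$, where $\zeta_0=1$ on $[-1,1]$. The right side is $O(S^{-n})$. Letting $S\to\infty$ shows that $U$ has measure zero. ∎

Choose $E_\tau\in\mathcal E_\tau$ for each $\tau$, and choose a finite measure $\mathfrak m$ on $\mathbb H$ with positive continuous density. By Lemma 6.2, the function $\tau\mapsto\mathfrak m(E_\tau)$ is monotone. Let $\mathcal N$ be its set of discontinuities. This set is at most countable, and by Lemma 6.2 it does not depend on the choices.

Let $\sigma\notin\mathcal N$. Trapping between $E_{\sigma+\epsilon}$ and $E_{\sigma-\epsilon}$ shows that
$$E^k\in\mathcal E_{\tau_k},\quad\tau_k\to\sigma\quad\Longrightarrow\quad E^k\to E_\sigma\ \text{ in }L^1_{\rm loc}. \tag{6.3}$$

**Proof of Theorem C(a).** Let $Y\subset\mathbb H\setminus E_\sigma$ be compact. By (6.3) and the compactness facts, there is $\tau<\sigma$ such that every $E\in\mathcal E_\tau$ is disjoint from $Y$.

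Let $f^{\rho,T}$ solve $H=\tau$ on $\Omega_\rho$ with boundary values $\max_{0\le t\le T}v(\cdot,t)$. Put $M_\rho=\max_{\overline{\Omega_\rho}}(v_0-f^{\rho,0})\ge0$. Since $f^{\rho,T}\ge f^{\rho,0}$, the function
$$f^{\rho,T}+M_\rho(1-t/T)$$
dominates $v$ on the parabolic boundary of $\Omega_\rho\times[0,T]$. As in §3, it is a strict supersolution when $T>M_\rho/(\rho(\sigma-\tau))$. For such $T$ we conclude that $v(\cdot,T)\le f^{\rho,T}$ on $\Omega_\rho$.

Now let $t_j\to\infty$. Since $M_\rho$ does not depend on $T$, we can choose $\rho_j\to0$ so slowly that $v(\cdot,t_j)\le f^{\rho_j,t_j}$ for large $j$. By Lemma 6.1, the subgraphs of $f^{\rho_j,t_j}$ subconverge to an element of $\mathcal E_\tau$. Along that subsequence they eventually miss $Y$. As the sequence $t_j$ was arbitrary, $Y$ lies above $\Sigma_t$ for all large $t$.

The mirror argument treats compact subsets of the interior of $E_\sigma$. Every point of $\partial E_\sigma$ is a limit of both interior and exterior points, so $\Sigma_t\to\partial E_\sigma$ in the local Hausdorff sense. The regularity assertion is the third of the facts above. ∎

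**Proof of Theorem C(b).** By (6.1), $\partial_\infty(\partial E_\sigma)\subset\Gamma$.

Conversely, let $q\in\Gamma\setminus\{0,\infty\}$. The ray through $q$ meets $\Gamma$ in an interval. If this interval is a point, then the ray lies in $D$ below $q$ and in $D'$ above $q$. Otherwise, by (R), $q$ is a limit of $C^1$ points. In both cases $q\in\overline D\cap\overline{D'}$. By (6.1), every half-ball about $q$ meets both $E_\sigma$ and its complement. Hence it meets $\partial E_\sigma$.

It remains to consider the case $\Gamma\subset\{0,\infty\}$. Then the connected set $\mathbb R^n\setminus\{0\}$ lies in $D$ or in $D'$, say in $D$. This means that $v_0\to+\infty$ at $\partial\Omega$, so $\Gamma=\{\infty\}$. By the mirror of Lemma 2.2, $v$ dominates the solution with initial value $\min(v_0,k)$ for every $k$. By Theorem A, $v(\cdot,t)\to+\infty$ uniformly. So the limit is empty. ∎

**Proof of Theorem C(c).** Suppose $v_0$ is bounded below. Comparison with a stationary solution shows that $v$ is bounded below.

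Let $(P,s_0)\in\partial E_\sigma$. Lemma 2.3(i) bounds $w$ at all points $(z,t)$ with $z$ near $P$, $t\ge2$ and $v\le s_0+2$. The graphs $\Sigma_t$ contain points converging to $(P,s_0)$. Hence, on a fixed smaller neighbourhood of $P$, both $v$ and $w$ are bounded for all large $t$. By Lemma 2.3(ii) and part (a), $v(\cdot,t)$ converges smoothly near $P$. Over this neighbourhood, $\partial E_\sigma$ is the graph of the limit. ∎

**Proof of Theorem C(d).** Compare the $\tau$-sequences having boundary values $v_0$ with stationary solutions having constant boundary values. This shows that they are bounded, locally uniformly in $\tau$. By Lemma 2.3, we may therefore take each $E_\tau$ to be the subgraph of a bounded smooth function on $\Omega$.

Fix any $\sigma$. Let $u^+\ge u^-$ be the monotone limits of these functions as $\tau\uparrow\sigma$ and $\tau\downarrow\sigma$. They solve $H=\sigma$, and their subgraphs $E^\pm$ satisfy (6.1) with $\tau=\sigma$. We must show that $c_*:=\sup(u^+-u^-)$ is zero.

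Let $W=\{u^-\le s\le u^+\}$ and $r=\operatorname{dist}(\cdot,E^-)$. A divergent sequence in $W$ subconverges to a $C^1$ point. By Lemma 2.4 and (6.1), both $g_jE^+$ and $g_jE^-$ then subconverge to $\{d\ge\alpha_\sigma\}$. The convergence holds in $L^1_{\rm loc}$, and hence smoothly. Thus $r\to0$ at infinity in $W$, and the principal curvatures of $\partial E^-$ tend to $\sigma$.

Along parallel hypersurfaces, principal curvatures obey $\kappa'=\kappa^2-1$. So there is a compact set $W_0$ such that, near each point of $W\setminus(W_0\cup E^-)$, the function $r$ is smooth and its level sets have $H<\sigma$.

Suppose $c_*>0$. For $0<c<c_*$, the function $r$ attains a positive maximum on $\{s\le u^+-c\}$, at a point of $W$. By (2.1), this point lies in $W_0$, and $u^+-u^->c$ there. Letting $c\uparrow c_*$, we see that $u^+-u^-$ attains its supremum. The strong maximum principle gives $u^+\equiv u^-+c_*$.

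Choose $z_j\to\partial\Omega$ with $u^-(z_j)\to\limsup_{y\to0}u^-$. Then $r(z_j,u^+(z_j))$ does not tend to $0$, a contradiction. ∎

## 7. Sharpness

**Proposition 7.1.**

*(a) Given $\sigma$, $\phi\in C(\partial\Omega)$ and a function $\epsilon(t)\to0$, there is $v_0\in C(\overline\Omega)$ with boundary values $\phi$ such that $\|v(\cdot,t_k)-u\|_\infty\ge\epsilon(t_k)$ along some sequence $t_k\to\infty$.*

*(b) For every $\sigma$ there is a bounded, locally Lipschitz $v_0$ for which no solution converges. So (R) cannot be omitted.*

*(c) For $n=2$, the function $v_0=z_1z_2/y$ satisfies (R), but the conclusion of Theorem C fails at $\sigma=0$.*

*Proof.* (a) and (b). Fix $P\in\Omega$, numbers $c_k\in[0,1]$, times $T_k\to\infty$, and a function $\Psi\in C(\overline\Omega)\cap C^\infty(\Omega)$ with boundary values $\phi$. We construct a locally Lipschitz function $g:(0,1]\to[0,1]$ and times $t_k\ge T_k$ such that every solution with initial value $\Psi+g(y)$ satisfies
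$$|v(P,t_k)-u(P)-c_k|<1/(2k). \tag{7.1}$$

Start with $\rho_0=1$ and $g(1)=0$. Suppose $g$ is defined on $[\rho_{k-1},1]$. Extend it to $g_k:[0,1]\to[0,1]$ by setting $g_k=c_k$ on $[0,\rho_{k-1}/2]$ and interpolating linearly. By Theorem A, the solution $v^k$ with initial value $\Psi+g_k(y)$ satisfies (7.1) at some time $t_k\ge T_k$.

Let $\theta_\rho=\min\{1,(2-y/\rho)_+\}$. As $\rho\downarrow0$, the solutions with initial values $\Psi+g_k(y)\pm\theta_\rho$ converge monotonically. By Lemma 2.3, the limits solve (1.1) for $t>0$. Each limit is squeezed between $v^k$ and the approximating solutions, so it attains the initial value $\Psi+g_k(y)$ continuously on $\Omega$. By the uniqueness in Theorem A, both limits equal $v^k$.

Choose $\rho_k<\rho_{k-1}/2$ so small that both solutions with $\rho=\rho_k$ satisfy (7.1), and set $g=g_k$ on $[\rho_k,1]$. The final function satisfies $|g-g_k|\le\theta_{\rho_k}$ for every $k$. So (7.1) follows from Lemma 2.2 and its mirror.

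For (a), take $c_k=1/k$, and choose $T_k$ so that $\epsilon(t)\le1/(2k)$ for $t\ge T_k$.

For (b), let $c_k$ alternate between $0$ and $1$. In fact one $v_0$ works for all $\sigma$ at once. At step $k$, make the choices uniformly for $|\sigma|\le1-1/k$. The time $t_k$ can be chosen uniformly because the bounds in Lemma 2.1 and in §3 are locally uniform in $\sigma$. The radius $\rho_k$ can be chosen uniformly by Dini's theorem, since the value at $(P,t_k)$ of a solution with data in $C(\overline\Omega)$ is continuous in $\sigma$.

To verify this continuity, use (3.2) to reduce to data $v_0\in C^\infty(\overline\Omega)$. Then $|Q[v_0]|\le C$ uniformly in $\sigma$, so $|v-v_0|\le Ct$ by the maximum principle. By Lemma 2.3, solutions with $\sigma_j\to\sigma$ subconverge to a solution with parameter $\sigma$ and initial value $v_0$. This solution is unique.

(c) Here $D=\{x_1x_2>0\}$ and $D'=\{x_1x_2<0\}$, so (R) holds. Suppose a set $E_0$ as in Theorem C(a) exists, and let $v$ be a solution with $\sigma=0$.

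The solutions $v+c$ have the same pair $(D,D')$, so $E_0$ is invariant under translation in $s$. For $i=1,2$, let $R_i$ be the reflection in $\{z_i=0\}$. Then $-v(R_iz,t)$ is also a solution with initial value $v_0$. Hence $(z,s)\mapsto(R_iz,-s)$ exchanges the interior and the complement of $E_0$.

These two facts force $\partial E_0\supset\{z_1z_2=0\}$, which is a pair of crossing planes. This contradicts the smoothness of $\partial E_0$ for $n=2$. ∎
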